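\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pv}{\mathbb P}
\newcommand{\Ev}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\Fi}{F_L^{(-1)}}
\newcommand{\J}{\mathbf J}
\newcommand{\CA}{\mathcal A}
\newcommand{\mass}{\operatorname{mass}}

\begin{document}
\title[Explosion with general vertex-weights]{Explosion in scale-free percolation\\ with general vertex-weights}
\author{Claude}
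\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first passage percolation with i.i.d.\ edge-weights on scale-free percolation in $\Z^d$. Van der Hofstad and Komj\'athy determined when this process explodes, that is, reaches infinitely many vertices in finite time, for degrees with a regularly varying tail of exponent $\gamma\in(1,2)$. Their criterion is that of a branching process.

Let $U$ be the vertex-weight, measured on the scale of the degrees. We give a series criterion for every edge-weight law and every vertex-weight law for which $H(u)=u^2\,\Pv(U\ge u)$ is unbounded and almost increasing. The series determines the critical edge density for explosion up to a constant factor, and its partial sums give the order of weighted distances. We also give a necessary and sufficient condition for all plump vertex-weight laws, with no regularity assumption. These results reach both endpoints $\gamma=1$ and $\gamma=2$.

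At $\gamma=2$ the branching process criterion is false. For exponential edge-weights, explosion occurs if and only if $\int^\infty \mathrm du/(uH(u)\log H(u))<\infty$. The monotonicity assumption cannot be dropped: for a certain oscillating slowly varying $H$, explosion occurs if and only if the long-range parameter satisfies $\alpha\le 2d$.
\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Introduction}
How many super-spreaders must a network contain for a rumour to reach infinitely many people in finite time? Can the answer be read off from the degrees, or does it matter where people live? We study these questions in \emph{scale-free percolation} (SFP), a random graph on $\Z^d$ introduced by Deijfen, van der Hofstad and Hooghiemstra \cite{DHH}. Like the closely related geometric inhomogeneous random graphs \cite{BKL}, it combines heavy-tailed degrees with spatial clustering. To model spreading, each edge receives an independent transmission time with distribution function $F_L$. The process \emph{explodes} if infinitely many vertices are reached in finite time.

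Without geometry, the benchmark is an age-dependent branching process. Amini, Devroye, Griffiths and Olver \cite{ADGO} characterised its explosion for a class of heavy-tailed offspring laws that they call plump; see also \cite{Kom}. Van der Hofstad and Komj\'athy \cite[Theorem 1.1]{HK} carried this over to SFP with a regularly varying degree tail of exponent $\gamma\in(1,2)$. In that range, explosion occurs if and only if
\begin{equation}\label{eq:IL}
\mathbf I(L):=\int_0^\infty \Fi\big(\exp\{-\e^y\}\big)\dd y<\infty .
\end{equation}
The branching process has the same criterion, and the spatial parameters do not enter it. They also found the first-order growth of passage times when $\mathbf I(L)=\infty$, and ruled out explosion when $\gamma>2$ and $F_L(0)=0$.

Komj\'athy and Lodewijks \cite{KL} then obtained the limit law of distances in the explosive case. Transmission times that are penalised by the degrees were studied in \cite{KLL,KLLS}, passage times for $\gamma>2$ in \cite{LLPS}, and a related model on the complete graph on $\Z^d$ in \cite{CDK}. For the pure power law with $\gamma=2$, Gracar, L\"uchtrath and M\"orters \cite{GLM} proved that continuum SFP has a positive bond percolation threshold, which excludes explosion there when $F_L(0)=0$. To our knowledge, no explosion criterion for SFP with i.i.d.\ edge-weights has been given for $\gamma=1$, for $\gamma=2$ with an unbounded slowly varying factor, or for weights that are not regularly varying.

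\subsection{Our contribution}
We extend the criterion of \cite{HK} to these cases. Theorem \ref{thm:main} gives one series that applies to all edge-weight laws, under a monotonicity assumption on the vertex-weights in place of regular variation. Theorem \ref{thm:growth} shows that the partial sums of the series govern weighted distances. Theorem \ref{thm:plump} removes the monotonicity assumption for plump vertex-weights.

At $\gamma=2$ the geometry changes the answer. SFP can fail to explode although the corresponding branching process explodes (Remark \ref{rem:bp}). Explosion can depend on the edge density and, if monotonicity fails, on the long-range parameter (Theorem \ref{thm:examples}). So no criterion that ignores these two parameters can cover all regularly varying weights.

\emph{New techniques.} The following heuristic explains the new effect. Suppose that $\Pv(U\ge u)\approx m/u^2$, where $U$ is the weight on the scale of the degrees. In a branching process, each dyadic range of weights contributes about $m$ to the mean offspring. In $\Z^d$, two vertices of weight $u$ with a common neighbour of weight $v<u$ typically lie in one region of volume $uv$. Such a region contains a second vertex of weight $u$ with probability about $mv/u$. Hence only about $\log m$ dyadic ranges below $u$ help the process to reach new vertices of weight $u$, and the effective mean offspring is $m\log m$.

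We prove both sides of this. The lower bound on passage times rests on a recursive inequality for a two-point function (Proposition \ref{prop:valley}). Splitting paths at their record vertices follows the skeleton decomposition of \cite{GLM}. What we add is a truncated Laplace transform, together with a supersolution that is precise enough to detect the logarithm. For the upper bound we use boxes and their centres as in \cite{HK}, but we join centres by paths through $\log m$ weight ranges instead of by single edges. Boxes where this fails are bypassed by a Peierls argument in the spirit of Antal and Pisztora \cite{AP}.

\emph{Notation.} We put $\Fi(y)=\inf\{t:F_L(t)\ge y\}$ and $\Ev[Y;E]=\Ev[Y\mathbf 1_E]$. We write $f\asymp g$ if $f/g$ stays between two positive constants, and whp for `with probability tending to one'. The letters $c,C$ denote positive constants that may change from line to line. Paths are self-avoiding.

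\subsection{The model and results}
Fix $\alpha>d$ and $\lambda>0$. The vertices $x\in\Z^d$ carry i.i.d.\ vertex-weights $W_x\ge1$. Nearest neighbours are always joined. Given the vertex-weights, every other pair $x,y$ is joined independently with probability
\[
1-\exp\{-\lambda W_xW_y/\|x-y\|^\alpha\}.
\]
The edges carry i.i.d.\ copies $L_e$ of an edge-weight $L$ with values in $[0,\infty)$. Let $|\pi|_L$ be the total edge-weight of a path $\pi$, let $d_L$ be the resulting distance, and let $d_G$ be the graph distance. Their balls are $B^L_t(x)$ and $B^G_n(x)$. As in \cite{HK}, we consider the hitting times
\[
\tau_n(x)=\inf\{t:|B_t^L(x)|\ge n\},\qquad M_n(x)=\inf\{d_L(x,y):d_G(x,y)=n\}.
\]
Set
\[
U_x=W_x^{d/\alpha},\qquad \sigma=\lambda^{d/\alpha}.
\]
We always assume that $\Ev[U]<\infty$. Then the expected degree of $x$ given $U_x$ is of order $U_x$, and the graph is locally finite. Consequently $\tau_n(x)$ and $M_n(x)$ both increase to the \emph{explosion time} $V_x=\inf\{t:|B_t^L(x)|=\infty\}$. We call the model \emph{explosive} if $V_x<\infty$ a.s., and \emph{conservative} if $V_x=\infty$ a.s. The setting of \cite{HK} is that $\Pv(U\ge u)$ varies regularly with index $-\gamma$.

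Define
\[
H(u)=u^2\,\Pv(U\ge u),\qquad \Psi(u)=\Ev[U;U\ge u].
\]

\begin{assumption}\label{ass}
The function $H$ is unbounded, and there is an $A\ge1$ such that $H(v)\le AH(u)$ for all sufficiently large $u$ and all $v\le u$.
\end{assumption}

This holds for all regularly varying tails with $\gamma\in[1,2)$. For $\gamma=2$ it holds, for instance, when the slowly varying function $H$ is unbounded and eventually monotone.

Under Assumption \ref{ass} we have $u\Psi(u)\ge H(u)\to\infty$. Whenever $u\Psi(u)\to\infty$, we fix $u_0\ge2$ such that $u\Psi(u)\ge2$ on $[u_0,\infty)$, and we set
\begin{equation}\label{eq:uk}
u_{k+1}=S(u_k),\qquad S(u)=\sup\{v:u\Psi(v)\ge1\}.
\end{equation}
Then $u_{k+1}\ge2u_k$. Informally, $S(u)$ is the weight of the heaviest neighbour of a vertex of weight $u$. The analogous sequence for trees appears in \cite{ADGO}. For $m\ge3$ let
\begin{equation}\label{eq:theta}
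\theta(m)=\inf_{j\in\{2,3,\dots\}}\ j\,\Fi\Big(\frac{m^{1/j}}{m\log m}\Big),
\end{equation}
and let $\theta(m)=\theta(3)$ for $m<3$. This function is non-increasing. Its $j$th term is the time in which a population with mean offspring $m\log m$ grows by a factor $m$ in $j$ equal steps. Our series and its partial sums are
\begin{equation}\label{eq:J}
\J(c)=\sum_{k\ge0}\theta\big(cH(u_k)\big),\qquad \Theta_c(R)=\sum_{k:\,u_k<R}\theta\big(cH(u_k)\big).
\end{equation}

\begin{theorem}[Explosion criterion]\label{thm:main}
Let Assumption \ref{ass} hold and let $L$ be arbitrary. There is a constant $K=K(d,\alpha,A)\ge1$ with the following properties.
\begin{enumerate}
\item \emph{(Explosive part).} If $\J(\sigma/K)<\infty$, the model is explosive.
\item \emph{(Conservative part).} If $\J(K\sigma)=\infty$, the model is conservative.
\end{enumerate}
\end{theorem}

Let $\lambda_{\mathrm{ex}}$ be the infimum of the $\lambda$ for which the model is explosive, and let $c_*=\inf\{c:\J(c)<\infty\}$. Theorem \ref{thm:main} gives
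\[
c_*/K\le\lambda_{\mathrm{ex}}^{d/\alpha}\le Kc_* .
\]
In particular, the model is explosive for every $\lambda$ if and only if $c_*=0$, and for some $\lambda$ if and only if $c_*<\infty$. For the usual edge-weight laws the constant $K$ plays no role. Indeed, suppose that
\begin{equation}\label{eq:doubling}
\Fi(2y)\le C\Fi(y)\quad\text{for all small }y>0.
\end{equation}
Then \eqref{eq:theta} gives $\theta(m)\le C\theta(2m)$ for large $m$, with a new constant, and we obtain the following.

\begin{corollary}\label{cor:iff}
Under Assumption \ref{ass} and \eqref{eq:doubling}, for all $\alpha>d$ and $\lambda>0$, the model is explosive if $\J(1)<\infty$ and conservative otherwise.
\end{corollary}

Next we turn to the speed of spreading.

\begin{theorem}[Growth and distances]\label{thm:growth}
The constant $K$ in Theorem \ref{thm:main} can be chosen so that the following also holds. In case (1), the family $(d_L(0,x))_{x\in\Z^d}$ is tight. In case (2), whp as $n\to\infty$ and as $\|x\|\to\infty$, respectively,
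\[
K^{-1}\Theta_{K\sigma}(n)\le\tau_n(0)\le K\Theta_{\sigma/K}(n),\qquad
K^{-1}\Theta_{K\sigma}(\|x\|)\le d_L(0,x)\le K\Theta_{\sigma/K}(\|x\|).
\]
Almost surely, the lower bounds hold for all large $n$ and $\|x\|$.
\end{theorem}

At $\gamma=2$ the series becomes an integral.

\begin{corollary}[The case $\gamma=2$]\label{cor:two}
Let $H$ be slowly varying.
\begin{enumerate}
\item Under Assumption \ref{ass}, Theorem \ref{thm:main} remains true, with a larger $K$, when $\J(c)$ is replaced by
\begin{equation}\label{eq:integral}
\int^\infty\frac{\theta(cH(u))}{u\log H(u)}\dd u.
\end{equation}
\item If in addition $F_L(t)\asymp t^\beta$ as $t\downarrow0$ for some $\beta>0$, then the model is explosive if
\begin{equation}\label{eq:beta}
\int^\infty\frac{\mathrm du}{u\,\big(H(u)\log H(u)\big)^{1/\beta}}<\infty,
\end{equation}
and conservative otherwise. In the latter case $\tau_n(0)$ and $d_L(0,x)$ are whp of the order of this integral taken up to $n$ and up to $\|x\|$, respectively.
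\item If $H$ is bounded and $F_L(0)=0$, the model is conservative.
\end{enumerate}
\end{corollary}

Part (3) is the lattice counterpart of the consequence of \cite{GLM} mentioned above. We include it to complete the picture.

\begin{remark}[The branching process criterion fails]\label{rem:bp}
Let $L$ be exponential and let $H(u)=(\log u)^\zeta$ for large $u$, with $\zeta>0$. By \eqref{eq:beta}, SFP is explosive if and only if $\zeta>1$. The corresponding branching process has offspring tail of order $\Psi(u)\asymp(\log u)^\zeta/u$. Its generating function $f$ therefore satisfies $1-f(1-s)\asymp s(\log(1/s))^{1+\zeta}$. An infinite-mean Markov branching process explodes with positive probability if and only if $\int_0\mathrm ds/(1-f(1-s))<\infty$ \cite[Chapter V]{Harris}. So the branching process explodes for every $\zeta>0$. In contrast, $d_L(0,x)$ has order $(\log\|x\|)^{1-\zeta}/\log\log\|x\|$ for $\zeta<1$, and order $\log\log\log\|x\|$ for $\zeta=1$.
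\end{remark}

Away from $\gamma=2$, neither Assumption \ref{ass} nor \eqref{eq:doubling} is needed. Following \cite{ADGO}, we call the vertex-weights \emph{plump} if $u\Psi(u)\ge u^\ve$ for some $\ve\in(0,1)$ and all large $u$.

\begin{theorem}[Plump vertex-weights]\label{thm:plump}
Let the vertex-weights be plump, and let $\alpha>d$, $\lambda>0$ and $L$ be arbitrary. The model is explosive if $\sum_k\Fi(1/u_k)<\infty$. Otherwise it is conservative, and a.s.\ $M_n(x)\asymp\sum_{k\le n}\Fi(1/u_k)$ as $n\to\infty$.
\end{theorem}

For $\gamma\in(1,2)$ we have $\log u_{k+1}/\log u_k\to1/(\gamma-1)$, and we recover \eqref{eq:IL}. At $\gamma=1$ the explosive class is larger. For example, if $\Pv(U\ge u)\sim u^{-1}(\log u)^{-2}$, then $\log u_{k+1}\sim u_k$. The law with $F_L(t)=\exp\{-\exp\{\e^{1/t}\}\}$ near $0$ is then explosive, although $\mathbf I(L)=\infty$.

The last theorem shows that $\sigma$ must appear in Theorem \ref{thm:main}, and that Assumption \ref{ass} cannot be replaced by regular variation.

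\begin{theorem}[Dependence on $\lambda$ and $\alpha$]\label{thm:examples}
In both examples below $H$ is slowly varying, so that $\gamma=2$.
\begin{enumerate}
\item Let $H(u)=\log\log u/\log\log\log u$ for large $u$, and let $F_L(t)=1/\log(1/t)$ for small $t$. Then the model is conservative for small $\lambda$ and explosive for large $\lambda$.
\item Let $L$ be exponential, and let $H(u)=\e^{g(\log u)}$ for large $u$, where
\[
g(s)=s^{2/3}-s^{3/4}\sin^2(\pi\log_2s).
\]
For every $\lambda>0$, the model with $W=U^{\alpha/d}$ is explosive if $d<\alpha\le2d$ and conservative if $\alpha>2d$.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}
Section \ref{s:scales} collects properties of $(u_k)$ and $\theta$. Section \ref{s:light} proves a lower bound on distances, and Section \ref{s:bridges} constructs short paths between heavy vertices. Sections \ref{s:exp} and \ref{s:cons} deduce the explosive and the conservative parts of Theorems \ref{thm:main} and \ref{thm:growth}. Section \ref{s:plump} proves Theorem \ref{thm:plump}. Section \ref{s:two} proves Corollary \ref{cor:two} and Theorem \ref{thm:examples}.

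\subsection{Discussion and open problems}
Our results fall short of an exact criterion for all $W$, $L$, $\alpha$ and $\lambda$ in two ways. First, when $0<c_*<\infty$ we locate $\lambda_{\mathrm{ex}}$ only up to a constant factor. Second, we give no criterion for unbounded $H$ when the weights are neither plump nor satisfy Assumption \ref{ass}. By Theorem \ref{thm:examples}, such a criterion would have to involve $\alpha$.

Our growth estimates hold up to constants, whereas \cite{HK} gives the leading constant for $\gamma\in(1,2)$. At $\gamma=2$ we leave open the leading constant, the rate of growth of $M_n(x)$, and the limit law of $d_L(0,x)$ in the explosive case.

\section{Weight scales and time scales}\label{s:scales}
Throughout the proofs we write
\[
a=\alpha/d>1,\quad b=2^d,\quad X_x=1\vee\sqrt\sigma\,U_x,\quad \Phi(v)=\Ev[X;X\ge v],\quad \varphi_0(t)=1\wedge t^{-a}.
\]
In Sections \ref{s:scales}--\ref{s:cons}, the weight of $x$ means $X_x$. The conditional probability $p_{xy}$ of an edge between $x$ and $y$ satisfies
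\begin{equation}\label{eq:pxy}
\tfrac12\mathbf 1_{\{X_x,X_y>1\}}\,\varphi_0\Big(\frac{\|x-y\|^d}{X_xX_y}\Big)\le p_{xy}\le\varphi_0\Big(\frac{\|x-y\|^d}{X_xX_y}\Big).
\end{equation}
For every $r>0$, at most $3^dr$ points $z\ne0$ satisfy $\|z\|^d\le r$. Hence, for non-increasing $f\ge0$ and $R>0$,
\begin{equation}\label{eq:lattice}
\sum_{z\ne0}f(\|z\|^d/R)\le3^dR\int_0^\infty f(t)\dd t.
\end{equation}
We use Chernoff's bound in the following form. A sum of independent $[0,w]$-valued variables with total mean $\mu$ is at most $(1-\delta)\mu$ with probability at most $\exp\{-\delta^2\mu/(2w)\}$.

\begin{lemma}\label{lem:scales}
Suppose that Assumption \ref{ass} holds or that the vertex-weights are plump. Put $v_k=\sqrt\sigma\,u_k$. There are a non-decreasing sequence $h_k\to\infty$, an integer $s\ge1$ and a constant $A'\ge1$ such that, for all large $k$,
\begin{align}
&v_k\Phi(v)\ge\sigma\quad\text{if and only if}\quad v\le v_{k+1},\label{S1}\\
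&v_{k+1}\ge h_k^{1/2}v_k,\label{S2}\\
&v^2\,\Pv(X\ge v)\le v\Phi(v)\le A'h_{k+s}\quad\text{for }0<v\le v_{k+1}.\label{S3}
\end{align}
Under Assumption \ref{ass} we can take $s=2$ and $A'=4A$, and moreover
\begin{equation}\label{S4}
\sigma H(u_k)/A\le h_k\le\sigma H(u_k),\qquad \Pv(X\ge v)\ge h_k/v^2\quad\text{for }v\ge v_k.
\end{equation}
\end{lemma}

\begin{proof}
For $v>1$ we have $\Phi(v)=\sqrt\sigma\,\Psi(v/\sqrt\sigma)$. Since $\Psi$ is left-continuous, the supremum in \eqref{eq:uk} is attained, and \eqref{S1} follows. In \eqref{S3} only $v>1$ needs an argument, because $\Phi\le\Ev[X]$.

Under Assumption \ref{ass}, let $h_k=\sigma\inf_{u\ge u_k}H(u)$. This gives \eqref{S4}. For $u\ge u_k$ we have $\Psi(u)\ge H(u)/u\ge h_k/(\sigma u)$. Hence $u_{k+1}\ge u_kh_k/\sigma$, which implies \eqref{S2}. For $u\le u_{k+1}$ we have $\Psi(u)\ge1/u_k\ge2/u_{k+1}\ge2\,\Ev[U;U>u_{k+2}]$. Therefore
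\[
\Psi(u)\le2\,\Ev[U;u\le U\le u_{k+2}]\le2\Big(\frac{H(u)}u+\int_u^{u_{k+2}}\frac{H(t)}{t^2}\dd t\Big)\le\frac{4Ah_{k+2}}{\sigma u},
\]
which is \eqref{S3}.

For plump weights, $S(u)\ge u^{1/(1-\ve)}\ge u^{1+\ve}$ for large $u$. So \eqref{S2} holds with $h_k=u_k^\ve$. If $\ve(1+\ve)^{s-1}\ge2$, then $v_{k+1}\Ev[X]\le u_{k+1}^2\le h_{k+s}$ for large $k$. This gives \eqref{S3} with $A'=1$.
\end{proof}

Replacing $u_0$ by a later term changes our sums only by additive constants. We may thus assume that the lemma holds for all $k\ge0$, that $v_0>1$, and that $h_0$ is as large as we need. Then \eqref{S1}--\eqref{S3} give
\begin{equation}\label{eq:ratio}
h_k^{1/2}\le u_{k+1}/u_k=v_{k+1}/v_k\le A'h_{k+s}/\sigma\le h_{k+s}^2 .
\end{equation}
For large $n$ it follows that $\log u_n\le3n\log h_{n+s}$ and $\log u_{20n}\ge9n\log h_{n+s}$. So $n(R):=\min\{k:u_k\ge R\}$ satisfies
\begin{equation}\label{eq:count}
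n(R^2)\le20\,n(R)\quad\text{for large }R.
\end{equation}
We shall combine \eqref{eq:count} with the fact that $\sum_{k<Cn}t_k\le C\sum_{k<n}t_k$ for every integer $C\ge1$ and every non-increasing sequence $t_k\ge0$.

If $F_L(0)>0$, then $\theta(m)=0$ for large $m$, with the infimum attained at $j=2$. If $F_L(0)=0$, the infimum in \eqref{eq:theta} is attained and positive. In that case we define the increasing function
\[
\kappa(m)=8\log m/\theta(m),\qquad m\ge3 .
\]

\begin{lemma}\label{lem:laplace}
If $F_L(0)=0$ and $m\ge3$, then $\Ev[\e^{-\kappa(m)L}]\le2/(m\log m)$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(m)$ and $\kappa=\kappa(m)$. We claim that $F_L(t)\le m^{4t/\theta}/(m\log m)$ for all $t>0$. For $t\ge\theta/2$ the right-hand side exceeds $1$. For $t<\theta/2$, take $j=\lceil\theta/t\rceil-1$. Then $j\ge2$, $jt<\theta$ and $1/j\le2t/\theta$. By \eqref{eq:theta}, $t<\Fi(m^{1/j}/(m\log m))$, and the claim follows. Since $m^{4t/\theta}=\e^{\kappa t/2}$, we conclude from $\Ev[\e^{-\kappa L}]=\int_0^\infty\kappa\e^{-\kappa t}F_L(t)\dd t$.
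\end{proof}

\section{Paths through light vertices}\label{s:light}
This section proves lower bounds on $d_L$. We may therefore add edges, and we assume that $p_{xy}$ equals the upper bound in \eqref{eq:pxy}. We construct the model from independent coordinates. There is a weight for each vertex. For each pair of vertices there is an edge-weight, and a uniform variable that decides whether the edge is present.

We use the following functional form of the van den Berg--Kesten--Reimer inequality. Goldstein and Rinott state it for finitely many coordinates; the version below follows by monotone convergence.

\begin{theorem}[{\cite[Theorem 1.3 of the revised version]{GR}}]\label{thm:bkr}
Consider countably many independent coordinates. For $1\le l\le n$, let $(f_{l,\pi})_\pi$ be a countable family of non-negative measurable functions, where $f_{l,\pi}$ depends only on a finite set $K_{l,\pi}$ of coordinates. Then
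\[
\Ev\Big[\sup\prod_{l=1}^nf_{l,\pi_l}\Big]\le\prod_{l=1}^n\Ev\Big[\sup_\pi f_{l,\pi}\Big],
\]
where the first supremum is over all $\pi_1,\dots,\pi_n$ for which the sets $K_{l,\pi_l}$ are pairwise disjoint.
\end{theorem}

We apply this to the segments of a path, after fixing the splitting vertices and their weights. Each segment then depends only on its own interior vertices and its own pairs.

\subsection{A two-point function}
For $x\ne y$ and $u,v\ge1$, give $x$ the weight $u$ and $y$ the weight $v$, and define
\[
G_\kappa(x,y;u,v)=\Ev\Big[\sup_\pi\e^{-\kappa|\pi|_L}\Big].
\]
Here $\pi$ runs over the paths from $x$ to $y$ whose interior vertices all have weight at most $u\wedge v$. An empty supremum is $0$. Because we take a supremum and not a sum, $G_\kappa\le1$. This truncation produces the logarithm in the next result.

\begin{proposition}\label{prop:valley}
There are $\ve_0,C_0>0$, depending only on $d$ and $\alpha$, with the following property. Let $m\ge1$ and $p\in(0,1/\e)$ satisfy
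\[
\Ev[\e^{-\kappa L}]\le p,\qquad mp\log(1/p)\le\ve_0 .
\]
If $\Pv(X\ge w)\le m/w^2$ for all $0<w\le u\wedge v$, then
\[
G_\kappa(x,y;u,v)\le\big(uv/\|x-y\|^d\big)^a,\qquad \sum_{y\ne x}G_\kappa(x,y;u,v)\le C_0\,p\,uv .
\]
\end{proposition}

\begin{proof}
Let $\delta=1/\log(1/p)$ and $\psi(t)=t^{-1}\wedge t^{-a}$. Consider the non-increasing function
\[
\varphi(t)=1\wedge\big(p\varphi_0(t)+\delta p\,\psi(t)\big).
\]
We have $\varphi(t)\le2pt^{-a}\le t^{-a}$. Since $\log(1/(\delta p))\le2/\delta$, we also have
\begin{equation}\label{eq:phinorm}
\int_0^\infty\varphi\le\frac{ap}{a-1}+\delta p\Big(\frac a{a-1}+\log\frac1{\delta p}\Big)\le Cp .
\end{equation}
By \eqref{eq:lattice}, it suffices to prove that $G_\kappa(x,y;u,v)\le\varphi(t)$, where $t=\|x-y\|^d/(uv)$.

Let $G^{(n)}$ be defined like $G_\kappa$, using only paths with at most $n$ edges. We prove $G^{(n)}\le\varphi(t)$ by induction on $n$, simultaneously for all $x,y$ and all $u,v$ that satisfy the hypothesis. The direct edge contributes at most $p\varphi_0(t)$, which settles $n=1$. Split a longer path at a heaviest interior vertex $z$. Theorem \ref{thm:bkr} and the induction hypothesis give
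\begin{equation}\label{eq:recursion}
G^{(n+1)}(x,y;u,v)\le p\varphi_0(t)+\Ev\Big[\sum_{z\ne x,y}\varphi\Big(\frac{\|x-z\|^d}{uX}\Big)\varphi\Big(\frac{\|z-y\|^d}{vX}\Big);\,X\le u\wedge v\Big].
\end{equation}
One of $\|x-z\|^d$ and $\|z-y\|^d$ is at least $tuv/b$. By \eqref{eq:lattice} and \eqref{eq:phinorm}, the sum over $z$ is therefore at most
\[
Cp\big(f_u(X)+f_v(X)\big),\qquad\text{where } f_r(w)=rw\,\varphi\Big(\frac{tr}{bw}\Big).
\]
Fix $r\in\{u,v\}$. The function $f_r$ is non-decreasing. Put $w_i=2^{-i}(u\wedge v)$ and $t_i=tr/(bw_i)$, so that $t_{i+1}=2t_i$ and $t_0\ge t/b$. Then
\[
\Ev[f_r(X);X\le u\wedge v]\le\sum_{i\ge0}f_r(w_i)\frac{4m}{w_i^2}=\frac{4bm}t\sum_{i\ge0}t_i\varphi(t_i)\le\frac{8bm}t\int_{t/(2b)}^\infty\varphi .
\]
The last integral is at most $Cp(1\wedge t^{1-a})$. So the second term in \eqref{eq:recursion} is at most $Cmp^2\psi(t)$. If $\ve_0\le1/C$, this is at most $\delta p\,\psi(t)$. Since also $G^{(n+1)}\le1$, the induction is complete. Finally, let $n\to\infty$.
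\end{proof}

\subsection{Records}
We now add up the costs of the successive weight scales.

\begin{proposition}\label{prop:lower}
In the setting of Lemma \ref{lem:scales}, let $F_L(0)=0$ and $\chi=8a/(\alpha-d)$. There are constants $K_1=K_1(d,\alpha,A')$ and $c_0=c_0(s)>0$, and an a.s.\ finite random variable $Z$, such that the following holds with $D_i=K_1h_{i+s}$. For every $k\ge1$ and every $y$ with $X_y>v_k$ or $\|y\|\ge v_{k+s}^\chi$,
\[
d_L(0,y)\ge c_0\sum_{i<k}\theta(D_i)-Z .
\]
\end{proposition}

\begin{proof}
Take $K_1=\max\{6,4A'/\ve_0,8C_0A'\}$, and assume that $h_0\ge K_1$. For $\nu\in\{1,2\}$, the number $p=2/(D_j^\nu\log D_j^\nu)$ satisfies $p<1/\e$ and $p\log(1/p)\le4/D_j$. By Lemma \ref{lem:laplace} and \eqref{S3}, Proposition \ref{prop:valley} applies with $\kappa=\kappa(D_j^\nu)$, with this $p$, and with $m=A'h_{j+s}$, whenever $u\wedge v\le v_{j+1}$.

Let $k(w)$ be the least $j\ge0$ with $w\le v_{j+1}$, and let $r(w)=\log(\sigma/\Phi(w))$. The function $r$ is non-decreasing, and by \eqref{S1},
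\begin{equation}\label{eq:kr}
k(w)\le j\quad\Longleftrightarrow\quad r(w)\le\log v_j .
\end{equation}

\emph{Step 1: a bound for all paths.} A \emph{record} of a path from $0$ is a vertex that is strictly heavier than all earlier ones. Denote the records by $x_0=0,x_1,\dots,x_n$ and their weights by $w_0<\dots<w_n$. Let $t_i$ be the $L$-length of the segment from $x_i$ to $x_{i+1}$. The interior vertices of this segment have weight at most $w_i$. Fix $\nu\in\{1,2\}$ and set
\[
\kappa_w=\kappa(D_{k(w)}^\nu),\qquad \Gamma(w,w')=\tfrac12\big(r(w')-r(w)\big)+(\nu-1)\log D_{k(w)} .
\]
We have $\Ev[X;\Phi(X)\le t]\le t$ for all $t>0$, and hence $\Ev[X\Phi(X)^{-1/2};X\ge w]\le2\Phi(w)^{1/2}$. With $j=k(w)$, Proposition \ref{prop:valley} and \eqref{S3} now give
\begin{equation}\label{eq:onestep}
\sum_{y\ne x}\Ev\big[G_{\kappa_w}(x,y;w,X)\,\e^{\Gamma(w,X)};X>w\big]\le C_0\frac2{D_j^\nu}D_j^{\nu-1}\cdot2w\Phi(w)\le\frac{4C_0A'}{K_1}\le\frac12 .
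\end{equation}
Let $\Xi_n$ be the supremum of $\exp\{\sum_{i<n}(\Gamma(w_i,w_{i+1})-\kappa_{w_i}t_i)\}$ over all paths from $0$ with at least $n+1$ records. Sum over $x_1,\dots,x_n$, condition on the record weights, and apply Theorem \ref{thm:bkr}. Using \eqref{eq:onestep} $n$ times, starting from the last record, we get $\Ev[\Xi_n]\le2^{-n}$.

So a.s.\ there is a finite $Z_0\ge0$ that bounds from above all partial sums of $\Gamma(w_i,w_{i+1})-\kappa_{w_i}t_i$, along all paths. The sequence $1/\kappa_{w_i}$ is non-increasing. Summation by parts shows that every path $\pi$ from $0$ satisfies
\begin{equation}\label{eq:abel}
|\pi|_L\ge\sum_{i<n}t_i\ge\sum_{i<n}\frac{\Gamma(w_i,w_{i+1})}{\kappa_{w_i}}-\frac{Z_0}{\kappa_{w_0}} .
\end{equation}

\emph{Step 2: paths that reach a large weight.} Suppose that $k(w_n)\ge k$, and write $j_0=k(X_0)$. We estimate the last sum in \eqref{eq:abel} for each value of $\nu$.

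Let $\nu=1$ and $j_0<j<k$. By \eqref{eq:kr}, the intervals $[r(w_i),r(w_{i+1})]$ cover $(\log v_{j-1},\log v_j)$, and those that meet it have $k(w_i)\le j$. By \eqref{S2}, the sum is at least
\begin{equation}\label{eq:first}
\sum_{j_0<j<k}\frac{\log(v_j/v_{j-1})}{2\kappa(D_j)}\ge\frac1{32}\sum_{j_0<j<k}\frac{\log h_{j-1}}{\log D_j}\,\theta(D_j).
\end{equation}

Let $\nu=2$, and consider a step with $k(w_i)=j<j'=k(w_{i+1})$. By \eqref{eq:kr}, \eqref{S2} and $D_j\le h_{j+s}^2$,
\[
r(w_{i+1})-r(w_i)\ge\log(v_{j'-1}/v_j)\ge\tfrac14(j'-j-s-1)_+\log D_j .
\]
Hence $\Gamma(w_i,w_{i+1})\ge(j'-j)\log D_j/(8(s+1))$. Since $\theta$ is non-increasing, the sum is at least
\begin{equation}\label{eq:second}
\frac1{128(s+1)}\sum_{j_0\le j<k}\theta(D_j^2).
\end{equation}

Now let $j>j_0+s$. If $D_j\le h_{j-1}^4$, then the $j$th term of \eqref{eq:first} is at least $\theta(D_j)/128$. Otherwise $D_j\ge D_{j-s-1}^2$, so $\theta(D_j)\le\theta(D_{j-s-1}^2)$, which is a summand in \eqref{eq:second}. Averaging the two bounds, we find $c=c(s)>0$ and an a.s.\ finite $Z_1$ such that, for all $k$ and all paths $\pi$ from $0$,
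\begin{equation}\label{eq:heavy}
k(w_n)\ge k\quad\Longrightarrow\quad|\pi|_L\ge c\sum_{i<k}\theta(D_i)-Z_1 .
\end{equation}
This settles the case $X_y>v_k$.

\emph{Step 3: paths that go far.} Let $\eta=(\alpha-d)/4$, and consider $j$ and $y$ with $v_{j+1}^{2a}\le\|y\|^\eta$. Let $E_{j,y}$ be the event that some path $\pi$ from $0$ to $y$ has all weights at most $v_{j+1}$ and satisfies $\kappa(D_j)|\pi|_L\le\eta\log\|y\|$. Raising the weights of $0$ and $y$ to $v_{j+1}$ only adds edges. So Markov's inequality and Proposition \ref{prop:valley} give
\[
\Pv(E_{j,y})\le\|y\|^\eta\,G_{\kappa(D_j)}(0,y;v_{j+1},v_{j+1})\le\|y\|^{2\eta-\alpha}=\|y\|^{-(\alpha+d)/2}.
\]
There are $O(\log\|y\|)$ values of $j$ for each $y$. Hence a.s.\ only finitely many of these events occur. The corresponding $y$ are absorbed into $Z$.

Take any other $y$ with $\|y\|\ge v_{k+s}^\chi$, that is, with $v_{k+s}^{2a}\le\|y\|^\eta$. Let $\pi$ be a path from $0$ to $y$, and put $j=k(w_n)$. If $j\ge k$, then \eqref{eq:heavy} applies. If $j<k$, then $\eta\log\|y\|\ge2\log v_{k+s}\ge\frac12(k-j)\log D_j$ by \eqref{S2}. Since $E_{j,y}$ fails,
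\[
|\pi|_L\ge\frac{k-j}{16}\,\theta(D_j)\ge\frac1{16}\sum_{j\le i<k}\theta(D_i).
\]
Averaging this with \eqref{eq:heavy}, applied with $j$ in place of $k$, completes the proof.
\end{proof}

\section{Boxing and bridges}\label{s:bridges}
We return to the original edge probabilities. In this section we fix $m$ and $w_*$ such that
\begin{equation}\label{eq:tail}
\Pv(X\ge v)\ge m/v^2\quad\text{for all }v\ge w_* .
\end{equation}
In particular $w_*\ge\sqrt m$. All statements are for $m\ge m_0(d,\alpha,L)$, and all other constants depend only on $d$ and $\alpha$.

Write $W_z=\sup\{w:\Pv(W\ge w)\ge Q_z\}$ with i.i.d.\ uniform variables $Q_z$, and call $(Q_z)$ the \emph{environment}. Put $Y_z=(m/Q_z)^{1/2}$. Then $\Pv(Y_z\ge v)=m/v^2$ for $v\ge w_*$. By \eqref{eq:tail}, $X_z\ge Y_z$ whenever $Y_z\ge w_*$. Let
\[
I=\Big\lfloor\frac{\log_bm}{100a}\Big\rfloor,\qquad N=b^I\le m^{1/(100a)} .
\]

\subsection{Bridges inside one box}
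Let $w\ge Nw_*$ be a power of $b$. A \emph{box of level $w$} is a lattice cube $\Lambda$ with $w^2N$ vertices. Its side is a power of $2$, so it has dyadic subcubes. For $1\le i\le I$ put $w_i=wb^{-i}$. A vertex $z\in\Lambda$ has \emph{type} $i$ and \emph{mass} $w_i$ if $Y_z\in[w_i,bw_i)$. This has probability at least $3m/(4w_i^2)$. The typed vertices are thus those with $Y_z\in[w/N,w)$.

The box is \emph{regular} if, for every $i$, each dyadic subcube of volume $w_I^2$ contains at least $mw_I^2/(2w_i^2)$ vertices of type $i$. A vertex $x\in\Z^d$ is \emph{attached} to $\Lambda$ if $\|x-z\|^d\le wX_x$ for all $z\in\Lambda$; this forces $X_x>1$. A \emph{bridge} in $\Lambda$ is a path with at least two edges, all of whose interior vertices are typed vertices of $\Lambda$.

\begin{lemma}\label{lem:bridge}
There is a constant $c_1\in(0,1)$ with the following property. Fix an environment in which $\Lambda$ is regular and two vertices $x\ne y$ are attached to $\Lambda$. With conditional probability at least $1-\exp\{-N^{1/3}\}$, they are joined by a bridge in $\Lambda$ of $L$-length at most $12\,\theta(c_1m)$.
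\end{lemma}

\begin{proof}
Let $j$ attain the infimum that defines $\theta(c_1m)$, and let $t_*=\theta(c_1m)/j$. Then
\[
F_L(t_*)\ge c_1^{-1/2}m^{1/j}/(m\log m).
\]
Call a pair of vertices \emph{open} if it is an edge with edge-weight at most $t_*$. Call two vertices of types $i$ and $i'$ \emph{linked} if they lie in a common dyadic subcube of volume $w_iw_{i'}$. We also call $x$ and $y$ linked to all vertices of type $1$. By \eqref{eq:pxy}, a linked pair is an edge with probability bounded away from zero. Since $I\asymp\log m$, we can choose $c_1$ so small that each linked pair is open with probability at least
\[
q=\frac{16\rho}{mI},\qquad\text{where }\rho=2m^{1/(5j)}\le2m^{1/10}.
\]
Let $\mu_t=w\min\{\rho^{t-1}N^{1/2},m^{2/3}\}$, and let $T$ be the first $t$ with $\mu_t=wm^{2/3}$. Then $T\le1+\min\{5j,\log_2m\}$.

Starting from $\CA_0=\{x\}$, we construct disjoint sets $\CA_1,\dots,\CA_T$ of typed vertices. We require that $\mu_t\le\mass(\CA_t)\le2\mu_t$, and that every vertex of $\CA_t$ forms an open pair with a vertex of $\CA_{t-1}$. We then construct sets $\CA'_1,\dots,\CA'_T$ from $y$ in the same way. Each step uses only \emph{unused} vertices, meaning those that differ from $x,y$ and lie in no earlier set. Thus no pair is examined twice.

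Each set has at most $2Nm^{2/3}$ elements, so at most $m^{3/4}$ vertices are ever used. By regularity, a dyadic subcube of volume $V\ge w_I^2$ contains at least $mV/(2w_i^2)\ge m/(2N^2)$ vertices of type $i$. At every stage, at least $mV/(4w_i^2)$ of them are unused.

The vertex $x$ is linked to at least $mN$ unused vertices of type $1$. Those that form an open pair with $x$ have expected total mass at least $qmNw/b\ge2\mu_1$.

Given $\CA_t$ with $t\ge1$, let $n(z)$ be the number of vertices of $\CA_t$ that are linked to an unused typed vertex $z$. Since $q\,n(z)\le q|\CA_t|\le1$, the vertex $z$ forms an open pair with $\CA_t$ with probability at least $q\,n(z)/2$. These events are independent for different $z$. The expected total mass of the vertices found is at least
\[
\frac q2\sum_{z'\in\CA_t}\sum_{i=1}^Iw_i\,\frac{m\,\mass(z')\,w_i}{4w_i^2}=\frac{qmI}8\mass(\CA_t)\ge2\mu_{t+1}.
\]
By Chernoff's bound, each step finds its target mass except with probability $\exp\{-N^{1/2}/4\}$. A single vertex has mass at most $w$, so we can keep a subset whose mass is in the required range.

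Finally, $\CA_T$ and $\CA'_T$ have at least $m^{2/3}$ elements each, and no pair between them has been examined. By \eqref{eq:pxy}, each such pair is open with probability at least $cN^{-3a}F_L(t_*)\ge cm^{-1.03}/\log m$. So one of them is open except with probability $\exp\{-m^{1/4}\}$. This gives an open bridge with $2T+1\le12j$ edges. The total failure probability is at most $2T\exp\{-N^{1/2}/4\}+\exp\{-m^{1/4}\}\le\exp\{-N^{1/3}\}$.
\end{proof}

\subsection{Bridging many levels}
If $H$ grows very slowly, the failure probabilities in Lemma \ref{lem:bridge} are not summable over the levels. The next proposition therefore has an error bound that does not depend on the number of levels crossed. Call $x$ a \emph{$w$-hub} if
\[
X_x\ge wm^{1/10}\qquad\text{and}\qquad\|x\|^d\le wX_x .
\]

\begin{proposition}\label{prop:long}
There are constants $c_2,C_2>0$ with the following property. Let $n\ge1$ and $w_*\le w\le w'\le wm^n$. Let $x,y$ be random vertices determined by the environment. Then
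\[
\Pv\big(x\text{ is a $w$-hub},\ y\text{ is a $w'$-hub},\ d_L(x,y)>C_2\,n\,\theta(c_1m)\big)\le\exp\{-m^{c_2}\}.
\]
\end{proposition}

\begin{proof}
\emph{Tiles.} Let $w^{(0)}$ be the least power of $b$ that is at least $Nw$, and let $w^{(r)}=N^rw^{(0)}$. Let $R$ be the least $r\ge0$ with $w^{(r)}\ge Nw'$. Then $R+1\le Cn$. Define $l_r$ by $l_r^d=(w^{(r)})^2N$, so that $l_{r+1}=4^Il_r$.

For $0\le r\le R$ and $i\ge0$, the \emph{tile} $(r,i)$ is the closed rectangle $[il_r,(i+1)l_r]\times[r,r+1]$. The tiles pave a half-strip in the plane. We call $r$ the row of the tile, and the tiles with $i=0$ the left column. Two tiles are adjacent if they intersect. A tile has at most $\Delta:=2N^2$ neighbours, and at most four of them lie in its own row or in the row above.

To the tile $(r,i)$ we assign the box $\Lambda_{r,i}=(il_re_1+[0,l_r)^d)\cap\Z^d$ of level $w^{(r)}$. Its \emph{centre} is the first vertex $z$ of this box, in a fixed order, with $Y_z\in[N^3w^{(r)},N^4w^{(r)})$, if there is one. Suppose that $(r',i')$ is equal or adjacent to $(r,i)$ and that $r'\ge r$. Then the centre $z'$ of $(r',i')$ is attached to $\Lambda_{r,i}$, because for $z\in\Lambda_{r,i}$,
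\[
\|z'-z\|^d\le Cl_{r'}^d\le CN^2w^{(r)}w^{(r')}\le w^{(r)}X_{z'} .
\]
Call a tile \emph{bad} if one of the following holds, and \emph{good} otherwise:
\begin{enumerate}
\item[(i)] it has no centre;
\item[(ii)] its box is not regular;
\item[(iii)] neither (i) nor (ii) holds, but for some adjacent tile in the same row or the row above that has a centre, no bridge in its box of $L$-length at most $12\,\theta(c_1m)$ joins the two centres.
\end{enumerate}
The centres of adjacent good tiles are within $L$-distance $12\,\theta(c_1m)$.

\emph{Bad tiles are rare.} Consider $k$ distinct tiles. We bound the probability that all of them are bad for the same reason.

For (i), we count the points $(z,Y_z)$ in $k$ disjoint sets. The total count is a sum of independent indicators with mean at least $3km/(4N^5)$. It vanishes with probability at most $\exp\{-3km/(4N^5)\}$.

For (ii), we choose a deficient subcube and type in each box, in at most $(IN^3)^k$ ways. The chosen counts again concern disjoint sets of points $(z,Y_z)$. Their sum has mean at least $3km/(4N^2)$, and it is at most two thirds of its mean. By Chernoff's bound, the probability is at most $(IN^3\exp\{-m/(24N^2)\})^k$.

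For (iii), consider any pair that a bridge of a given tile may use. Its endpoint with the smaller value of $Y$ is a typed vertex of the box of that tile. A vertex is typed for at most one tile. So different tiles use disjoint sets of pairs, and the events are independent given the environment. By Lemma \ref{lem:bridge}, the probability is at most $(4\exp\{-N^{1/3}\})^k$.

Among $k$ bad tiles, at least $k/3$ are bad for the same reason. There are at most $3\cdot2^k$ choices of a reason and a subset. Hence any $k$ given tiles are all bad with probability at most $\exp\{-kN^{1/4}\}$. At most $\Delta^{2k}$ connected sets of $k$ tiles contain a given tile. So the cluster $\mathcal C_r$ of bad tiles containing $(r,0)$, which is empty if $(r,0)$ is good, satisfies
\[
\Pv(|\mathcal C_r|\ge k)\le\delta^k,\qquad\delta:=\Delta^2\exp\{-N^{1/4}\}.
\]

\emph{Bypassing the bad tiles.} Let $\mathcal B=\bigcup_r\mathcal C_r$. Except with probability $4\delta$, we have $|\mathcal C_r|\le\min\{r,R-r\}$ for all $r$. In that case $\mathcal B$ is finite and avoids rows $0$ and $R$. Also $\Ev|\mathcal B|\le2\delta(R+1)$, so $\Delta|\mathcal B|\le R+1$ except with probability $2\Delta\delta$. Assume that both events occur.

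Let $\mathcal S$ be the set of good tiles that lie in the left column or are adjacent to $\mathcal B$. Then $|\mathcal S|\le2(R+1)$. We claim that $(0,0)$ and $(R,0)$ are connected within $\mathcal S$. Suppose not. By planar duality, some connected set of tiles outside $\mathcal S$ meets the left column, and either is infinite or meets row $0$ or row $R$. But a tile outside $\mathcal S$ that lies in the left column or is adjacent to $\mathcal B$ belongs to $\mathcal B$. So this connected set lies in $\mathcal B$, a contradiction. The centres of $(0,0)$ and $(R,0)$ are therefore within $L$-distance $24(R+1)\theta(c_1m)$.

\emph{The endpoints.} We have $Nw'\le w^{(R)}\le N^2w'$. If $y$ is a $w'$-hub and $z\in\Lambda_{R,0}$, then
\[
\|y-z\|^d\le C\big(w'X_y+(w^{(R)})^2N\big)\le C\big(N^{-1}+N^3m^{-1/10}\big)w^{(R)}X_y\le w^{(R)}X_y .
\]
So $y$ is attached to $\Lambda_{R,0}$. In the same way, a $w$-hub $x$ is attached to $\Lambda_{0,0}$. Two more applications of Lemma \ref{lem:bridge} join $x$ and $y$ to the centres of these boxes. The total failure probability is at most $(4+2\Delta)\delta+2\exp\{-N^{1/3}\}$, which is at most $\exp\{-m^{c_2}\}$ for $c_2=1/(500a)$.
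\end{proof}

\section{`Explosive' proofs}\label{s:exp}
Let Assumption \ref{ass} hold, so that $s=2$, and put $\Sigma_k=\sum_{i<k}\theta(c_1h_i/2)$. We first prove an upper bound that is valid whether or not this sum converges.

\begin{proposition}\label{prop:upper}
There is an a.s.\ finite random variable $Z$ with the following properties.
\begin{enumerate}
\item Almost surely, for infinitely many $k$, some vertex of weight at least $v_{k+1}$ lies within $L$-distance $Z+3C_2\Sigma_k$ of $0$.
\item Let $k_x$ be the least $k$ with $v_k\ge\|x\|^d$, and let $Z_x$ be the translate of $Z$ by $x$. Then whp as $\|x\|\to\infty$,
\[
d_L(0,x)\le Z+Z_x+9C_2\Sigma_{k_x+1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $k\ge1$, let $y_k$ be the first vertex $y$, in a fixed order, with
\[
X_y\ge v_{k+1}\qquad\text{and}\qquad\|y\|^d\le v_kh_{k-1}^{1/4}X_y .
\]
By \eqref{S1}, the expected number of such vertices is at least $cv_kh_{k-1}^{1/4}\Phi(v_{k+1})\ge c\sigma h_{k-1}^{1/4}$. By independence, $y_k$ exists except with probability $\exp\{-c\sigma h_{k-1}^{1/4}\}$.

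Call a pair $1\le j<k$ \emph{admissible} if $k=j+1$ or $h_{k+1}\le2h_j$. For such a pair we apply Proposition \ref{prop:long} with
\[
m=h_j,\qquad w_*=v_j,\qquad w=v_{j+1}h_j^{-1/10},\qquad w'=v_kh_{k-1}^{1/3}.
\]
Condition \eqref{eq:tail} holds by \eqref{S4}. By \eqref{S2}, $w\ge v_jh_j^{2/5}$ and $v_{k+1}\ge w'h_j^{1/10}$. So $y_j$ is a $w$-hub and $y_k$ is a $w'$-hub. By \eqref{eq:ratio} and admissibility, $1\le w'/w\le h_j^{3(k-j)}$. Moreover, $h_i\le2h_j$ for $j\le i<k$. Hence
\begin{equation}\label{eq:step}
\Pv\big(y_j,y_k\text{ exist},\ d_L(y_j,y_k)>3C_2(\Sigma_k-\Sigma_j)\big)\le\exp\{-h_j^{c_2}\}.
\end{equation}

Let $\mathcal K=\{k\ge1:\lfloor\log_2h_{k-1}\rfloor<\lfloor\log_2h_{k+2}\rfloor\}$. This set is infinite. A pair $j<k$ is admissible if no element of $\mathcal K$ lies strictly between $j$ and $k$. Each value of $\lfloor\log_2h_{k-1}\rfloor$ is taken by at most three $k\in\mathcal K$. So the error probabilities above are summable along $\mathcal K$. Apply the Borel--Cantelli lemma to consecutive elements of $\mathcal K$, and recall that the graph is connected. We obtain an a.s.\ finite $Z$ such that, for all large $k\in\mathcal K$,
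\begin{equation}\label{eq:chain}
y_k\text{ exists and }d_L(0,y_k)\le Z+3C_2\Sigma_k .
\end{equation}
This proves (1). One more application of \eqref{eq:step}, from the last element of $\mathcal K$ below $k$, shows that \eqref{eq:chain} holds whp as $k\to\infty$ through all integers.

For (2), let $k=k_x$, and define $y'$ like $y_{k+1}$ but with $x$ as the origin. By translation invariance, whp $d_L(x,y')\le Z_x+3C_2\Sigma_{k+1}$. Also
\[
\|y'\|^d\le b\big(\|x\|^d+v_{k+1}h_k^{1/4}X_{y'}\big)\le v_{k+1}h_k^{1/3}X_{y'} .
\]
So $y'$ is a $w'$-hub for the pair $(k,k+1)$, and \eqref{eq:step} holds with $y'$ in place of $y_{k+1}$. The triangle inequality through $y_k$ and $y'$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:growth}: explosive part]
Take $K\ge2A/c_1$. By \eqref{S4},
\begin{equation}\label{eq:convert}
\theta(c_1h_i/2)\le\theta(\sigma H(u_i)/K).
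\end{equation}
If $\J(\sigma/K)<\infty$, then $(\Sigma_k)$ is bounded. By Proposition \ref{prop:upper}(1), some ball $B_t^L(0)$ contains vertices of arbitrarily large weight. Hence $V_0<\infty$ a.s., and by translation invariance the same holds at every vertex. Tightness follows from Proposition \ref{prop:upper}(2), since $Z_x$ has the law of $Z$.
\end{proof}

\section{`Conservative' proofs}\label{s:cons}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:growth}: conservative part]
Take $K\ge\max\{K_1,2A/c_1\}$ and suppose that $\J(K\sigma)=\infty$. Then $F_L(0)=0$, so Proposition \ref{prop:lower} applies. Given $x$ with large norm, let $k$ be the largest index with $v_{k+2}^\chi\le\|x\|$. By \eqref{eq:count}, $n(\|x\|)\le Ck$ with $C=C(d,\alpha)$. By \eqref{S4}, $\theta(D_i)\ge\theta(K\sigma H(u_{i+2}))$. Since $\theta(D_i)$ is non-increasing in $i$, we obtain
\begin{equation}\label{eq:final}
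d_L(0,x)\ge c\sum_{i<n(\|x\|)}\theta(D_i)-Z\ge c\,\Theta_{K\sigma}(\|x\|)-Z',
\end{equation}
where $c=c(d,\alpha)$ and $Z'$ is a.s.\ finite. The right-hand side tends to infinity. So all $L$-balls are finite, and the model is conservative.

For $K>1/c$, \eqref{eq:final} gives the lower bound on $d_L(0,x)$. For large $n$, any $n$ vertices include one of norm at least $n^{1/(2d)}$. The first inequality in \eqref{eq:final} and \eqref{eq:count} then give the lower bound on $\tau_n(0)$, after increasing $K$.

For the upper bounds, \eqref{eq:count} gives $k_x+1\le Cn(\|x\|)$. Hence $\Sigma_{k_x+1}\le C\Theta_{\sigma/K}(\|x\|)$ by \eqref{eq:convert}. Since $\Theta_{\sigma/K}\ge\Theta_{K\sigma}\to\infty$, Proposition \ref{prop:upper}(2) yields $d_L(0,x)\le K\Theta_{\sigma/K}(\|x\|)$ whp, if $K$ is large enough. In particular, the expected fraction of vertices $x$ with $\|x\|\le n$ for which $d_L(0,x)>K\Theta_{\sigma/K}(n)$ tends to zero. This Euclidean ball has more than $2n$ vertices. By Markov's inequality, $\tau_n(0)\le K\Theta_{\sigma/K}(n)$ whp.
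\end{proof}

\section{Plump vertex-weights}\label{s:plump}
Here single edges suffice for the upper bound. The proof adapts the greedy paths and the min-summability bound of \cite{ADGO,HK}.

\begin{proof}[Proof of Theorem \ref{thm:plump}]
We take $x=0$, write $a_k=\Fi(1/u_k)$, and let constants depend on the model. Recall that $S(u)\ge u^{1/(1-\ve)}$ for large $u$.

\emph{Upper bound.} Define $\delta$ by $1-\delta=\sqrt{1-\ve}$. Put $\tilde u_0=u_0$, which we may take large, and $\tilde u_{k+1}=S(\tilde u_k^{1-\delta})$. Then $\tilde u_{k+1}^{1-\delta}\ge\tilde u_k$. So $\tilde u_{k+2}\ge S(\tilde u_k)$, and $\tilde u_{2k}\ge u_k$ by induction.

The expected number of vertices $y$ with $U_y\ge\tilde u_{k+1}$ and $\|y\|^d\le\tilde u_kU_y$ is at least $c\tilde u_k\Psi(\tilde u_{k+1})\ge c\tilde u_k^\delta$. By Chernoff's bound and the Borel--Cantelli lemma, a.s.\ there are at least $c\tilde u_k^\delta/2$ of them for all large $k$. Using only the vertex-weights, choose for these $k$ disjoint sets $\mathcal V_k$ of $\lceil\tilde u_k^{3\delta/4}\rceil$ such vertices. For $y\in\mathcal V_k$ and $y'\in\mathcal V_{k+1}$,
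\[
\|y-y'\|^d\le b(\tilde u_kU_y+\tilde u_{k+1}U_{y'})\le2b\,U_yU_{y'},
\]
so $p_{yy'}\ge c$. Consider the event that some vertex of $\mathcal V_k$ has no edge to $\mathcal V_{k+1}$ with edge-weight at most $\Fi(\tilde u_{k+1}^{-\delta/2})$. Its conditional probability is at most $|\mathcal V_k|\exp\{-c\tilde u_{k+1}^{\delta/4}\}$, which is summable. For a fixed $i_0$ and all large $i$ we have $\tilde u_i^{\delta/2}\ge u_{\lfloor i/2\rfloor-i_0}$. We follow such edges up to $\mathcal V_{2k}$. This gives an a.s.\ finite $Z$ such that, for all large $k$,
\begin{equation}\label{eq:greedy}
\text{some }y\text{ with }U_y>u_k\text{ satisfies }d_L(0,y)\le Z+2\sum_{i\le k}a_i .
\end{equation}
So the model is explosive if $\sum_ka_k<\infty$.

\emph{The divergent case.} Apply Proposition \ref{prop:lower} with all edge-weights equal to $1$, for which $\theta\equiv2$. It gives an integer $C$ such that a.s., for all large $n$, the vertices of $B_n^G(0)$ satisfy $U_y\le u_{Cn}$ and $\|y\|<v_{Cn+s}^\chi$. By \eqref{eq:greedy}, $M_n(0)\le Z+2\sum_{i\le Cn}a_i$.

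For a larger integer $C'$, the ball $B_n^G(0)$ spans at most $u_{C'n}$ edges for large $n$. Given the graph, one of them has edge-weight less than $a_{C'n+1}$ with probability at most $u_{C'n}/u_{C'n+1}$, which is summable. A path to graph distance $n$ contains, for each $i\le n$, an edge from graph distance $i-1$ to graph distance $i$. Hence $M_n(0)\ge\sum_{i\le n}a_{C'i+1}-Z'$ for an a.s.\ finite $Z'$. Since $(a_i)$ is non-increasing with divergent sum, both bounds are of order $\sum_{i\le n}a_i$. In particular $M_n(0)\to\infty$.
\end{proof}

\section{The case $\gamma=2$}\label{s:two}
In this section we use Karamata's theorem and Potter's bounds \cite[Theorems 1.5.11 and 1.5.6]{BGT}. Constants may depend on the model.

\begin{proof}[Proof of Corollary \ref{cor:two}]
(1) By Karamata's theorem, $\Psi(u)\sim2H(u)/u$. Thus $u_k\Psi(u_{k+1})\to1$ and $u_{k+1}/u_k\sim2H(u_{k+1})$. By Potter's bounds, $\log H(u)\sim\log(u_{k+1}/u_k)$ uniformly in $u\in[u_k,u_{k+1}]$. So the measure $\mathrm du/(u\log H(u))$ gives this interval mass $1+o(1)$. On it we have $H(u_k)/A\le H(u)\le AH(u_{k+1})$. Hence \eqref{eq:integral} is finite if $\J(c/A)<\infty$, and infinite if $\J(Ac)=\infty$. The same comparison holds for the partial sums.

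(2) Here $\Fi(y)\asymp y^{1/\beta}$, so
\[
\theta(m)\asymp(m\log m)^{-1/\beta}\inf_{j\ge2}j\,m^{1/(j\beta)}\asymp(m\log m)^{-1/\beta}\log m .
\]
Insert this in \eqref{eq:integral} and use Theorem \ref{thm:growth}.

(3) Since $\theta>0$, we can choose a continuous slowly varying function $\ell\ge3\vee\sup H$, with $\ell(u)/u^2$ decreasing, that increases to infinity so slowly that $\int^\infty\theta(\ell(u)^2)/(u\log\ell(u))\dd u=\infty$. Weights with tail $1\wedge(\ell(u)/u^2)$ dominate $U$ stochastically. By (1), they give a conservative model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
Here $\Fi(y)=\e^{-1/y}$ for small $y$. So $\theta(m)=\exp\{-(1+o(1))m\log m\}$, where $j=\lceil m\rceil$ gives the upper bound. The integrand in \eqref{eq:integral} is then $u^{-1}(\log u)^{-c+o(1)}$. The integral converges for $c>1$ and diverges for $c<1$. Apply Corollary \ref{cor:two}(1).
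\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
We may assume that $L$ has mean one. Since $g'(s)=O(s^{-1/4})$, the function $H$ is slowly varying, and $H(u)/u^2$ is eventually decreasing.

\emph{Explosion for $\alpha\le2d$.} We move between the peaks of $g$ by the binary construction familiar from long-range percolation \cite{Bis}. Since $a\le2$, we have $p_{xy}\ge c\big(1\wedge(U_xU_y/\|x-y\|^d)^2\big)$.

At stage $k$, let $s=2^k$, $u=\e^s$ and $m=H(u)=\exp\{s^{2/3}\}$. Call a vertex \emph{heavy} if $U\ge u$, and an edge \emph{short} if its edge-weight is at most $m^{-1/4}$. Let $V$ and $\varrho$ be the largest powers of $b$ not exceeding $u^2$ and $m^{1/4}$, respectively. An \emph{$i$-cube} is a dyadic cube of $\Z^d$ of volume $V\varrho^i$. Let $n$ be the least integer with $V\varrho^n\ge u^4$, so that $n\le Cs^{1/3}$. Let $\Lambda$ be the $n$-cube containing $0$. It has at most $u^5$ vertices. Except with probability $Cu^{10}\exp\{-cm^{1/2}\}$, the following hold in $\Lambda$:
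\begin{enumerate}
\item[(i)] every $0$-cube contains at least $m/(2b)$ heavy vertices;
\item[(ii)] any two heavy vertices of a $0$-cube are joined by a path of two short edges;
\item[(iii)] any two distinct $(i-1)$-cubes in a common $i$-cube are joined by a short edge between heavy vertices.
\end{enumerate}
Indeed, (i) follows from Chernoff's bound. Given (i), there are at least $cm$ independent candidates in (ii), each with success probability at least $cm^{-1/2}$. In (iii) there are at least $cm^2\varrho^{2i-2}$ candidates, each with success probability at least $cm^{-1/4}\varrho^{-2i}$, and the product is at least $cm^{5/4}$.

The error probabilities are summable in $k$, so a.s.\ (i)--(iii) hold at all large stages. By induction, any two heavy vertices of an $i$-cube are joined by at most $3\cdot2^i-1$ short edges. Let $z_k$ be a heavy vertex in the $0$-cube of stage $k$ that contains $0$. Then $z_{k+1}$ lies in $\Lambda$ and is also heavy at stage $k$. Therefore
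\[
d_L(z_k,z_{k+1})\le3\cdot2^nm^{-1/4}\le3\exp\{Cs^{1/3}-s^{2/3}/4\}.
\]
This is summable in $k$, and $U_{z_k}\to\infty$. So the model is explosive.

\emph{No explosion for $\alpha>2d$.} We use the troughs of $g$. Let $s=2^{k+1/2}$, $\eta=s^{3/4}$, $R=\e^{2s}$ and $v=\e^{s-\eta/4}$, and let $k\to\infty$. Then $g(\log v)=-(1+o(1))\eta$, so
\begin{equation}\label{eq:trough}
R\,\Pv(U\ge v)=\e^{\eta/2+g(\log v)}\to0 .
\end{equation}
Let $B=\{x:\|x\|^d\le R\}$ and $B'=\{x:\|x\|^d\le bR\}$. Since $a>2$, Karamata's theorem gives
\begin{equation}\label{eq:karamata}
\Ev[1\wedge(U/t)^a]\le C\,\Pv(U\ge t)\quad\text{for }t\ge1.
\end{equation}
By \eqref{eq:trough}, \eqref{eq:karamata} and Markov's inequality, whp $\sum_{x\in B'}U_x^a<v^a$. Condition on weights in $B'$ with this property.

The probability of an edge $xy$ within $B'$ with $\|x-y\|^d\ge R\e^{-\eta/4}$ is at most $\lambda(v^2\e^{\eta/4}/R)^a=\lambda\e^{-a\eta/4}$. For $x\in B$ and $y\notin B'$ we have $\|x-y\|\ge\|y\|/2$. By \eqref{eq:karamata} and Potter's bounds, the probability of an edge from $B$ to the complement of $B'$ is therefore at most
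\[
C\sum_{y\notin B'}\Ev\big[1\wedge(vU/\|y\|^d)^a\big]\le C\sum_{y\notin B'}\Pv(U\ge\|y\|^d/v)\le CR\,\Pv(U\ge R/v).
\]
This tends to zero by \eqref{eq:trough}, because $R/v\ge v$. So whp every path from $0$ that leaves $B$ begins with $n=\lfloor\e^{\eta/(4d)}\rfloor$ edges whose endpoints all satisfy $U\le v$.

We now drop the conditioning. Let $\mu=\Ev[U^2;U\le v]\le Cs\exp\{s^{2/3}\}$. By \eqref{eq:pxy} and \eqref{eq:lattice}, the expected number of paths from $0$ with $n$ edges and all $U\le v$ is at most $(C\mu)^{n+1}$. Each has $L$-length at most $t$ with probability at most $t^n/n!$. Since $n/\mu\to\infty$, the product tends to zero for every fixed $t$. Hence $d_L(0,\Z^d\setminus B)\to\infty$ in probability. As $B$ is finite, $V_0\ge d_L(0,\Z^d\setminus B)$, and so $V_0=\infty$ a.s.
\end{proof}

\end{document}
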